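# All Noether Point Symmetries of Non-Local Curvature and Gauss–Bonnet Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Noether point symmetries of the spatially flat cosmologies derived from $f(R,\Box^{-1}h(R))$ and $f(\mathcal G,\Box^{-1}h(\mathcal G))$, the latter with or without the Einstein–Hilbert term, for arbitrary analytic $f$ and $h$. The lapse is kept free, so the classification does not depend on the time gauge. Shifts and rescalings select four classes of actions, and exactly four families have a further, hidden symmetry. For $f_0R^2+c\,|R|^{3/2}\Box^{-1}|R|^{3/2}$, the hidden symmetry belongs to an $SL(2,\mathbb R)$ invariance of the full localized field theory. Exactly five families have enough commuting symmetries to be integrated, and we give their general solutions. One of them is $\mathcal G\,A(\Box^{-1}\mathcal G)$, with $A$ arbitrary.

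## I. Introduction

General Relativity (GR) is expected to receive corrections at both short and long distances. Quantum effective actions contain the inverse d'Alembertian, and terms of this kind have been proposed as the origin of cosmic acceleration. The best known examples are the Deser–Woodard term $R\,A(\Box^{-1}R)$ [1,2] and the Maggiore–Mancarella term $(\Box^{-1}R)^2$ [3]. Similar corrections have been built from the Gauss–Bonnet (GB) invariant $\mathcal G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ [4,5].

These actions contain free functions, which the Noether Symmetry Approach [6] can restrict. Bahamonde, Capozziello and Dialektopoulos used it to select exponential and linear distortion functions [7]. Bajardi, Capozziello and Vernieri [8] posed the general problem for $f(R,\Box^{-1}h(R))$, for $f(\mathcal G,\Box^{-1}h(\mathcal G))$, and for GR plus the latter. They listed three, five and five symmetric models, together with de Sitter and power-law solutions. For $h=R$, Acunzo, Bajardi and Capozziello then obtained two families containing an arbitrary function [9]. See [10] for a review and [11] for a recent application.

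These analyses do not establish that the lists are exhaustive for general $h$, and the solutions they give are particular ones. They also work in cosmic time, although fixing the lapse is known to remove symmetries [12].

In this paper we solve the classification problem of [8] completely. The results are the following.

1. Every symmetry is *affine*, that is, a combination of shifts and rescalings, except in the four families H1–H4 of Eqs. (22) and (29). The actions with an affine symmetry are those of Eq. (10).
2. The hidden symmetry of H2 holds on every spacetime.
3. In cosmic time, with time-dependent generators and gauge terms allowed, only one family has symmetries other than time translation and the affine ones. It is H5 of Eq. (B2).
4. Exactly five families, S1–S5, can be integrated by commuting symmetries. We give the general solution of each.

In Sec. II we derive the Lagrangians and their affine symmetries. Secs. III and IV treat curvature and GB models, and Sec. V contains the conclusions. Appendix A sets out the method, and Appendix B treats cosmic time.

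## II. Non-Local Gravity in Minisuperspace

Let $I$ be either $R$ or $\mathcal G$, with mass dimension $\Delta=2$ or $\Delta=4$. We consider

$$S=\int\sqrt{-g}\left[f\big(I,\Box^{-1}h(I)\big)+\frac{\mu}{6}R\right]d^4x ,\tag{1}$$

with $\mu=0$ when $I=R$. The functions $f(I,\phi)$ and $h(I)$ are real analytic, with $f_\phi\not\equiv0$ and $h'\not\equiv0$. All statements are local, near a generic point of configuration space.

We use $ds^2=N^2dt^2-a^2d\mathbf x^2$ and the conventions of [8]. For $N=1$ they give $R=-6(\ddot a/a+H^2)$, $\mathcal G=24H^2\ddot a/a$ and $\Box=\partial_t^2+3H\partial_t$, where $H=\dot a/a$.

As in [2,5,8], the action is localized by adding $\epsilon(\Box\phi-h)$. With

$$F=f(I,\phi)-\epsilon h(I),\qquad \chi=F_I,\qquad V=I\chi-F,\tag{2}$$

the Lagrangian density becomes $\chi I-\partial\phi\cdot\partial\epsilon-V+\mu R/6$. Integration by parts gives

$$\mathcal L_R=\frac{6a\dot a^2\chi+6a^2\dot a\dot\chi-a^3\dot\phi\dot\epsilon}{N}-Na^3V,\qquad 
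\mathcal L_{\mathcal G}=-\frac{8\dot a^3\dot\chi}{N^3}+\frac{\mu a\dot a^2-a^3\dot\phi\dot\epsilon}{N}-Na^3V.\tag{3}$$

For $N=1$ these are the Lagrangians of [8].

We identify models related by a shift of $\phi$, or by the rescaling $(\phi,\epsilon,h)\to(\phi/h_0,h_0\epsilon,h/h_0)$. We also identify $f$ with $f+\Theta$ for $\Theta\in\mathcal T$, where $\mathcal T=\mathrm{span}\{h\}$ for $I=R$ and $\mathcal T=\mathrm{span}\{h,\mathcal G\}$ for $I=\mathcal G$. Such a term only shifts $\epsilon$ or $\chi$ by a constant.

A model is *regular* if $F_{II}\not\equiv0$. Its configuration space is then $\mathcal Q=\{a,\chi,\phi,\epsilon\}$, and $V(\chi,\phi,\epsilon)$ is a Legendre transform:

$$V_\chi=I,\qquad V_\phi=-f_\phi,\qquad V_\epsilon=h.\tag{4}$$

Otherwise the model is *degenerate*. In that case $\mathcal Q$ is three-dimensional and

$$h=I+h_1,\qquad f=A(\phi)I+B(\phi),\qquad \chi=A-\epsilon,\qquad V=h_1\epsilon-B.\tag{5}$$

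A *symmetry* is a vector $X=\eta^i(q)\partial_i+\omega(q)N\partial_N$, with $q\in\mathcal Q$, that leaves $\mathcal L$ invariant (Appendix A). We call a model *solvable by symmetries* if it has $\dim\mathcal Q-1$ linearly independent commuting symmetries. Together with the constraint, this is the number of integrals required by Liouville's theorem.

The affine generators are

$$X=\alpha a\partial_a+[(\Delta s-m)\chi+\chi_1]\partial_\chi+(\beta_0\phi+\beta_1)\partial_\phi+(\delta_0\epsilon+\delta_1)\partial_\epsilon+sN\partial_N,\tag{6}$$

with constant parameters satisfying $m=3\alpha+s$ and $\delta_0=2s-\beta_0-m$. We require $\chi_1=0$ if $I=R$, and $m=2s$ if $\mu\ne0$. These relations make the kinetic terms invariant.

By (4), the potential term is invariant if and only if

$$\Delta sI\chi+\chi_1I-mF-(\beta_0\phi+\beta_1)f_\phi+(\delta_0\epsilon+\delta_1)h=0.\tag{7}$$

The same equation governs degenerate models. There its coefficient of $I$ says that $X$ is tangent to $\chi=A-\epsilon$, and the remainder is the condition on the potential.

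At fixed $(I,\phi)$, the functions $\chi$, $F$ and $V$ are affine in $\epsilon$. Symmetry conditions can therefore be split in powers of $\epsilon$, and (7) becomes

$$\Delta s\,Ih'=(2s-\beta_0)h,\tag{8}$$

$$-\Delta s\,If_I+(\beta_0\phi+\beta_1)f_\phi+mf=\delta_1h+\chi_1I.\tag{9}$$

If $s=0$, then $\beta_0=0$. If also $\beta_1=0$, then $f_\phi\not\equiv0$ forces $m=0$ and $\delta_1h+\chi_1I=0$. If instead $\beta_1\ne0$, Eq. (9) is a linear ordinary equation in $\phi$. Finally, if $s=1$, then $h=|I|^z$ and $\beta_0=2-\Delta z$, and (9) is integrated along its characteristics.

Hence a model has a non-zero affine symmetry exactly in the following cases:

$$\begin{cases}
\text{A1:}& I=\mathcal G,\quad h=\mathcal G,\quad f\text{ arbitrary};\\
\text{A2:}& h\text{ arbitrary},\quad f=e^{k\phi}U(I),\quad k\ne0,\quad \mu=0;\\
\text{A3:}& h\text{ arbitrary},\quad f=U(I)+\phi\,\Theta(I),\quad \Theta\in\mathcal T;\\
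\text{A4:}& h=|I|^z,\quad f=|I|^n\,\Phi\big(\phi|I|^{2/\Delta-z}\big)+\Theta_n\ln|I|,\quad n=\tfrac12\text{ if }\mu\neq0 .
\end{cases}\tag{10}$$

Here $U$ and $\Phi$ are arbitrary, $n=m/\Delta$, and $\Theta_n\in\mathcal T$ is zero or homogeneous of degree $n$. When $z=2/\Delta$, the argument of $\Phi$ is replaced by $\phi+b_0\ln|I|$, with $b_0$ constant. The generator of A1 is $X_\epsilon=\partial_\epsilon-\partial_\chi$. For $h=R$, classes A2 and A4 with $\Theta_n=0$ are the two families of [9].

We shall use two consequences of this derivation.

**(P1)** The linear map $X\mapsto(s,\beta_1)$ is injective on affine symmetries, except in class A1, where its kernel is spanned by $X_\epsilon$.

**(P2)** Two affine symmetries with independent $(s,\beta_1)$ can commute only if $h=|I|^{2/\Delta}$. Indeed, the $\phi$ component of their commutator is $(2-\Delta z)(\beta_1s'-\beta_1's)$.

## III. All Noether Symmetries in Non-Local Curvature Cosmology

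Set $w=1/a$ and $v=a\chi$. Then

$$\mathcal L_R=-\frac{a^3}{N}\,\Gamma(\dot q,\dot q)-Na^3V,\qquad \Gamma=6\,dw\,dv+d\phi\,d\epsilon .$$

With $L_\eta$ the Lie derivative, the symmetry conditions are

$$L_\eta\Gamma=\theta\,\Gamma,\qquad \eta(a^6V)+\theta a^6V=0,\qquad \omega=\theta+3\eta^a/a.\tag{11}$$

We may assume $R>0$, because reversing the signs of $R,\chi,\epsilon,h$ preserves $V$ and only changes the sign of $\Gamma$.

### A. Regular models

The metric $\Gamma$ is flat, so its conformal algebra has dimension $15$. We write its general element as $\eta_0+\eta_w+\eta_v$. The first part has seven parameters:

$$\eta_0=(P-3\chi Q'')\partial_\phi+(Q-3\chi P'')\partial_\epsilon+(P'+Q')\chi\partial_\chi-\tfrac16(3P'+3Q'+\nu)\,a\partial_a .$$

Here $P(\phi)$ and $Q(\epsilon)=Q_0+Q_1\epsilon+Q_2\epsilon^2$ are polynomials of degree at most two, $\nu$ is constant, and $\theta=P'+Q'$.

The other parts are $\eta_w=w\nabla\ell-\ell\nabla w$ and $\eta_v=v\nabla\ell-\ell\nabla v$, where $\nabla$ is the gradient of $\Gamma$. Each has its own function

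$$\ell=c_0+c_1\phi+c_2\epsilon+c_3(6\chi+\phi\epsilon).$$

Their conformal factors are $4c_3w$ and $4c_3v$, and $\eta_w(w)=2c_3w^2$, $\eta_v(w)=2c_3\chi-\ell/3$. On functions of $(\chi,\phi,\epsilon)$ they act as $wZ/3$ and $vZ/3$, with

$$Z=(12c_3\chi-\ell)\partial_\chi+6(c_2+c_3\phi)\partial_\phi+6(c_1+c_3\epsilon)\partial_\epsilon .$$

The three parts contribute different powers of $a$ to (11). Each must therefore be a symmetry by itself:

$$\eta_w:\quad ZV=24c_3V,\tag{12}$$

$$\eta_v:\quad \chi ZV=(24c_3\chi-6\ell)V,\tag{13}$$

$$\eta_0:\quad \eta_0V=(2P'+2Q'+\nu)V.\tag{14}$$

Put $\ell_0=c_0+c_1\phi$, $\ell_1=c_2+c_3\phi$ and $\tilde h=h-Rh'$. By (2) and (4), the coefficients of $\epsilon$ in $\chi$, $V$ and $ZV$ are $-h'$, $\tilde h$ and $6c_3\tilde h-\ell_1R$.

*Equation (12).* The coefficient of $\epsilon$ gives $\ell_1R=-18c_3\tilde h$. Its $\phi$ derivative gives $c_3=0$, and then $c_2=0$. What remains is $\ell_0R=6c_1h$, which likewise gives $c_1=c_0=0$. Hence $\eta_w=0$.

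*Equation (13).* Let $\mathcal D=5R\partial_R-6$. The coefficient of $\epsilon^2$ gives $\ell_1\mathcal Dh=-18c_3h'\tilde h$. If $c_3\neq0$, this requires both $\mathcal Dh=0$ and $h'\tilde h=0$, which is impossible. So $c_3=0$, and (13) reads

$$(\ell_0+c_2\epsilon)(\mathcal Df-\epsilon\mathcal Dh)=6(f_R-\epsilon h')(c_2f_\phi-c_1h).\tag{15}$$

Suppose $c_2=0$. The coefficient of $\epsilon$ gives $\ell_0\mathcal Dh=-6c_1hh'$. If $c_1\ne0$, it would follow that $\mathcal Dh=0$ and then $hh'=0$. Thus $\ell$ is constant, and it can be non-zero exactly when $\mathcal Dh=\mathcal Df=0$. This means $h=R^{6/5}$ and $f=R^{6/5}\Phi(\phi)$.

Suppose $c_2=1$. The three coefficients of (15) give

$$\mathcal Dh=0,\qquad \mathcal Df=-6h'(f_\phi-c_1h),\qquad (f_\phi-c_1h)(f_R+\ell_0h')=0 .$$

If $f_R+\ell_0h'=0$, then $f=-\ell_0h+j(\phi)$ and $j=h'(j'-2c_1h)$. The functions $1,h',hh'$ are linearly independent, so $j=c_1=0$, contrary to $f_\phi\not\equiv0$. Therefore $f_\phi=c_1h$ and $\mathcal Df=0$. This is the previous family with $\Phi$ linear.

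*Equation (14).* The coefficients of $\epsilon^2$, $\epsilon$ and $1$ give

$$Q_2(3h-2Rh')=0,\tag{16}$$

$$P'(2h-Rh')+(Q_1+\nu)\tilde h-3P''hh'+2Q_2(Rf_R-2f+3h'f_\phi)=0,\tag{17}$$

$$(P'+Q_1+\nu)Rf_R-(2P'+2Q_1+\nu)f+(P-6Q_2f_R)f_\phi+(3P''f_R-Q_0)h=0.\tag{18}$$

Let $Q_2=0$. If $P''\ne0$, the $\phi$ derivative of (17) gives $h\propto R^2$. Then (17) equates a non-zero multiple of $R^3$ to a multiple of $R^2$. So $P''=0$ and the generator is affine.

Let $Q_2\ne0$. By (16) and the identifications of Sec. II, we may take $h=r^3$ with $r=\sqrt R$, and $Q_2=1$, $Q_1=0$. Equation (17) becomes

$$rf_r+9rf_\phi-4f=\tfrac12(\nu-P')r^3+\tfrac92P''r^4 .$$

Its general solution is $f=p(\phi)r^3+r^4\Phi(\phi-9r)$, with $p=(P'-\nu)/2$. Substitution in (18) gives

$$(3p+4r\Phi-9r^2\Phi')\left[\tfrac12(P'+\nu)-3r^2\Phi'\right]-(2P'+\nu)(p+r\Phi)+P(p'+r\Phi')=Q_0 .$$

At fixed $\phi-9r$ this is a polynomial in $r$, and its $r^4$ coefficient is $27\Phi'^2$. Hence $\Phi=f_0$ is constant, and the equation reduces to

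$$\nu f_0r+Pp'-p^2=Q_0 .$$

The $\phi$ derivative of this relation is $\nu p'=0$. Since $f_\phi=p'r^3\not\equiv0$, we have $\nu=0$. After a shift of $\phi$, the full solution is $p=c\phi$, $P=c\phi^2+P_0$ and $Q=\epsilon^2+cP_0$.

### B. Degenerate models

Put $\chi=\pm e^{2x}$, $a=e^{\sigma-x}$, $\phi=6y$ and $u=x-y$. On $\epsilon=A-\chi$ one finds $\Gamma=6\chi(-d\sigma^2+\gamma)$, where

$$\gamma=du^2+(T-1)dy^2,\qquad T=\frac{6A'}{\chi}=C(y)e^{-2u}.\tag{19}$$

Thus $\eta$ is a conformal Killing vector of $-d\sigma^2+\gamma$. If $\theta$ now denotes its factor for this metric, the remaining condition is

$$\eta W+\theta W=0,\qquad W=e^{6\sigma-4x}\tilde B\pm h_1e^{6\sigma-2x},\qquad \tilde B=B-h_1A.\tag{20}$$

*The case $A'\ne0$.* The Gaussian curvature of $\gamma$ is $K=-1+(T-1)^{-2}$, so $dK\ne0$. Write $\eta=\psi\partial_\sigma+\zeta$, with $\zeta$ tangent to the $(u,y)$ surface, and let $\nabla$ refer to $\gamma$. The conformal Killing equations are $\partial_\sigma\zeta=\nabla\psi$ and $L_\zeta\gamma=2\psi_\sigma\gamma$.

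They imply $\nabla\nabla\psi=\psi_{\sigma\sigma}\gamma$, whose divergence gives $\nabla\psi_{\sigma\sigma}=-K\nabla\psi$. One more derivative shows that $\nabla K\otimes\nabla\psi$ is a multiple of $\gamma$. It has rank at most one, so $\nabla\psi=0$. Hence $\zeta$ is independent of $\sigma$, and $L_\zeta\gamma=2\lambda\gamma$ with $\lambda=\psi_\sigma$ constant.

Such a vector satisfies $\zeta K=-2\lambda K$, that is, $\zeta T=\lambda T(2-T)(T-1)$. The three components of $L_\zeta\gamma=2\lambda\gamma$ then give

$$\zeta^u=\lambda u+j(y),\qquad \partial_u\zeta^y=-\frac{j'}{T-1},\qquad \partial_y\zeta^y=\lambda-\tfrac12\lambda T(2-T).$$

Equality of the mixed derivatives of $\zeta^y$ requires

$$2\lambda T(1-T)=-\frac{j''}{T-1}+\frac{j'C'}{C}\frac{T}{(T-1)^2}.$$

At fixed $y$ this is an identity in $T$, so $\lambda=j''=j'C'=0$. The equation $\zeta T=0$ now reads $2j=\zeta^yC'/C$. If $C'\equiv0$ it gives $j=0$, and otherwise we already have $j'=0$.

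In both cases $\eta$ has constant components in $(\sigma,u,y)$, and $\zeta\neq0$ requires $A'\propto e^{k\phi}$. With $\eta^\phi=\beta_1$, we then have $\eta^\chi=k\beta_1\chi$ and $\eta^\epsilon=k\beta_1\epsilon+\text{const}$. Every symmetry is therefore affine.

*The case $A'=0$.* The metric is now flat. We use $\mathbf x=(\sigma,u,y)$ and $\mathbf x^2=\sigma^2-u^2+y^2$, so that

$$\eta=\mathbf c+M\mathbf x+\lambda\mathbf x+2(\mathbf b\cdot\mathbf x)\mathbf x-\mathbf x^2\mathbf b,\qquad\theta=2\lambda+4\,\mathbf b\cdot\mathbf x,$$

with $M$ a Lorentz generator. The translations $\mathbf c$ are affine generators. For a non-null covector $\mathbf k$,

$$\mathbf k\cdot\eta+\theta=\text{const}\quad\Longrightarrow\quad \mathbf b=0,\quad\lambda=0,\quad \mathbf k\cdot M\mathbf x\equiv0 .\tag{21}$$

To see this, note that the quadratic part reads $2(\mathbf b\cdot\mathbf x)(\mathbf k\cdot\mathbf x)=(\mathbf k\cdot\mathbf b)\mathbf x^2$. Since $\mathbf k\cdot\mathbf x$ does not divide $\mathbf x^2$, we get $\mathbf b=0$. Evaluating the linear part on the vector dual to $\mathbf k$ gives $\lambda=0$.

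There are three subcases.

- Let $h_1=0$ and $B=ce^{k\phi}$. Then $W\propto e^{\mathbf k\cdot\mathbf x}$, with $\mathbf k=(6,-4,\kappa)$, $\kappa=6k-4$ and $\mathbf k^2=20+\kappa^2>0$. By (21), the symmetries are the two translations and the one Lorentz generator that preserve $\mathbf k\cdot\mathbf x$.

- Let $h_1=0$ with $B$ not exponential. Then $\ln|W|=6\sigma-4u+j(y)$, with $j'$ non-constant. The part of (20) quadratic in $(\sigma,u)$ is $2(b^\sigma\sigma-b^uu)(6\sigma-4u)=(6b^\sigma-4b^u+j'b^y)(\sigma^2-u^2)$, so $\mathbf b=0$. In the linear part, the dependence on $j'$ forces $M$ to act in the $(\sigma,u)$ plane only. As $(6,-4)$ is not null, $M=\lambda=0$. Only a translation survives.

- Let $h_1\ne0$. The two terms of $W$ carry different exponentials of $u$, so each satisfies (20) separately. By the previous subcases and (21), a non-zero $M$ would have to preserve both $(6,-4,\kappa)$ and $(6,-2,-2)$. It has rank two, so this is impossible. Again only translations can survive.

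### C. The selected models

We have shown that the curvature models with a non-affine symmetry are exactly the following:

$$\begin{cases}
\text{H1:}& h=|R|^{6/5},\qquad f=|R|^{6/5}\Phi(\phi),\\
& X=a\,(a\partial_a-\chi\partial_\chi+3N\partial_N);\\[4pt]
\text{H2:}& h=|R|^{3/2},\qquad f=f_0R^2+c\,\phi|R|^{3/2},\\
& X_+=(c\phi^2-6\chi)\partial_\phi+(\epsilon^2-6c\chi)\partial_\epsilon+(c\phi+\epsilon)(2\chi\partial_\chi-a\partial_a-N\partial_N);\\[4pt]
\text{H3:}& h=R,\qquad f=c\,e^{k\phi},\\
& \eta=(\kappa u-4y)\partial_\sigma+(\kappa\sigma-6y)\partial_u+(4\sigma-6u)\partial_y .
\end{cases}\tag{22}$$

In H1 the function $\Phi$ is arbitrary, and the conserved quantity is $a^3\,d(a\chi)/dt$ for $N=1$. If $\Phi=c\phi$ there is a second hidden generator, $\eta_v$ with $\ell=c\phi+\epsilon$. In every case, these generators and the affine ones span the whole algebra. Since $R\in\mathcal T$ for H3, that family includes GR plus $c\,e^{k\Box^{-1}R}$.

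The affine symmetries of H2 are

$$X_-=\partial_\phi+c\,\partial_\epsilon,\qquad X_0=\phi\partial_\phi+\epsilon\partial_\epsilon+2\chi\partial_\chi-a\partial_a-N\partial_N .$$

They satisfy $[X_0,X_\pm]=\pm X_\pm$ and $[X_-,X_+]=2cX_0$, so the algebra is $\mathfrak{sl}(2,\mathbb R)$. With $\Sigma=6\chi+\phi\epsilon$ and $\Omega=1-\vartheta(c\phi+\epsilon)+c\vartheta^2\Sigma>0$, the flow of $X_+$ with parameter $\vartheta$ is

$$g_{\mu\nu}\to\Omega^2g_{\mu\nu},\qquad\chi\to\frac{\chi}{\Omega^2},\qquad\phi\to\frac{\phi-\vartheta\Sigma}{\Omega},\qquad\epsilon\to\frac{\epsilon-c\vartheta\Sigma}{\Omega}.\tag{23}$$

This transformation is a symmetry on every spacetime. In terms of the invariant metric $\hat g=|\chi|g$, the localized action is, up to a boundary term,

$$S=\int\sqrt{-\hat g}\left\{\mathrm{sgn}\chi\left[\hat R-\frac32\frac{(\partial\chi)^2}{\chi^2}-\frac{\partial\phi\cdot\partial\epsilon}{\chi}\right]-\frac{V}{\chi^2}\right\}d^4x .$$

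For $\chi>0$, the scalar metric is $[6(d\sqrt\chi)^2+d\phi\,d\epsilon]/\chi$. This is three-dimensional anti-de Sitter space in Poincaré coordinates, and (23) is one of its special conformal isometries. The invariance is a rational identity in $\chi$, so it also holds for $\chi<0$.

It remains to check the potential. We have $F=f_0R^2+\Psi|R|^{3/2}$, where $\Psi=c\phi-\epsilon$ transforms into $\Psi/\Omega$. Homogeneity of $F$ gives $V(\chi/\Omega^2,\Psi/\Omega)=V/\Omega^4$, so $V/\chi^2$ is invariant. The same reasoning applies to $X_0$ and $X_-$.

As an independent check, the field equations $\Box\phi=h$ and $\Box\epsilon=-f_\phi$, with the trace equation $3\Box\chi=\chi R-\partial\phi\cdot\partial\epsilon-2V$, give

$$\Box(c\phi+\epsilon)=0,\qquad\Box\Sigma=4F-2RF_R-\Psi h=0 .$$

The three conserved currents are the Wronskians of the harmonic functions $1$, $c\phi+\epsilon$ and $\Sigma$.

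### D. General cosmological solutions

No regular curvature model is solvable by symmetries, since none has three commuting generators. Outside H1 and H2, the algebra has dimension at most two by (P1). For H2 it is $\mathfrak{sl}(2,\mathbb R)$. For H1 with $\Phi$ non-linear, three commuting generators are excluded by (P1) and (P2).

For H1 with $\Phi=c\phi$, the vectors $\partial_w$, $\partial_\phi+c\partial_\epsilon$ and $\eta_v$ span a Heisenberg algebra with centre $\partial_w$. The fourth generator is the A4 scaling, which has $\alpha=3/5$ and does not commute with $\partial_w$. A three-dimensional abelian subalgebra would contain $\partial_w$ and an element outside the Heisenberg algebra, which is impossible.

Among degenerate models, H3 has two commuting translations. For any other model, (P1) shows that two symmetries require $h=R$ and generators with $(s,\beta_1)=(1,0)$ and $(0,1)$. Equation (9) then gives

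$$(m-2)A'=0,\qquad mB=0,\qquad A'+m'A=\text{const},\qquad B'+m'B=0 .$$

If $A'=0$ we are back in H3. Otherwise $B=0$ and $A'$ is exponential, and both symmetries are translations in $(\sigma,u,y)$. There are thus exactly two solvable families. To integrate them we use a time $\tau$ defined by $N\,dt=a^3\chi\,d\tau$, and primes on coordinates denote $d/d\tau$.

**S1:** $h=R$, $f=ce^{k\phi}$. The Lagrangian is $6\mathbf x'^2+\tilde ce^{\rho}$, with $\rho=\mathbf k\cdot\mathbf x$ and $\tilde c=c\,\mathrm{sgn}\chi$. The motion orthogonal to $\mathbf k$ is free, and the constraint fixes $\rho$:

$$\mathbf x=\frac{(6,4,\kappa)}{20+\kappa^2}\,\rho+\mathbf U\tau+\mathbf U_0,\qquad 
\left(\frac{d\,e^{-\rho/2}}{d\tau}\right)^2=\frac{20+\kappa^2}{4}\left(\frac{\tilde c}{6}-\mathbf U^2e^{-\rho}\right).\tag{24}$$

Here $\mathbf k\cdot\mathbf U=\mathbf k\cdot\mathbf U_0=0$. Hence $e^{-\rho/2}$ is a trigonometric, hyperbolic or linear function of $\tau$. For $\mathbf U=0$, $\tilde c>0$ and $k\ne1$, one obtains $a\propto |t|^{1/(3k)}$ in cosmic time.

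**S2:** $h=R$, $f=A(\phi)R$, with $A'=A_1e^{k\phi}$ and $k=0$ allowed. These are the distortion functions selected in [7]. Put $\bar x=x-3ky$, so that $T=\pm6A_1e^{-2\bar x}$, and let $\bar T=T+9k^2-6k$. Then $\gamma=d\bar x^2+2(3k-1)d\bar x\,dy+\bar T\,dy^2$. The two charges and the constraint give the quadratures

$$\sigma'=J_1,\qquad (3k-1)\bar x'+\bar Ty'=J_2,\qquad (T-1)\bar x'^2=J_1^2\,\bar T-J_2^2.\tag{25}$$

## IV. All Noether Symmetries in Non-Local Gauss–Bonnet Cosmology

We keep $\mu$ arbitrary. Invariance of the quartic term of $\mathcal L_{\mathcal G}$ means $3\,d\chi\,d\eta^a+da\,d\eta^\chi=3\omega\,da\,d\chi$. Therefore

$$\eta^a=\eta^a(a),\qquad\eta^\chi=\eta^\chi(\chi),\qquad\omega=\partial_a\eta^a+\tfrac13\partial_\chi\eta^\chi.\tag{26}$$

The quadratic term requires the Lie derivative of $\mu a\,da^2-a^3d\phi\,d\epsilon$ to be $\omega$ times the same form. For a regular model, the components other than $d\phi\,d\epsilon$ and $da^2$ give $\eta^\phi=\eta^\phi(\phi)$ and $\eta^\epsilon=\eta^\epsilon(\epsilon)$. Those two components give

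$$3\eta^a/a+\partial_\phi\eta^\phi+\partial_\epsilon\eta^\epsilon=\omega,\qquad \mu\left(\eta^a/a+2\partial_a\eta^a-\omega\right)=0.\tag{27}$$

By separation of variables, $\eta^\chi$, $\eta^\phi$ and $\eta^\epsilon$ are affine, and $3\eta^a/a-\partial_a\eta^a$ is constant. Thus

$$\eta^a=\alpha a+\alpha_3a^3,\qquad\omega=s+3\alpha_3a^2,\qquad\mu\,(3\alpha-s+4\alpha_3a^2)=0.\tag{28}$$

For a degenerate model we use the coordinates $(a,\chi,\phi)$. The quadratic form is then $\mu a\,da^2+a^3d\phi\,d\chi-a^3A'd\phi^2$. Its $da\,d\chi$ and $d\chi^2$ components give $\eta^\phi=\eta^\phi(\phi)$. Its $d\phi\,d\chi$ and $da^2$ components give (27), with $\partial_\chi\eta^\chi$ in place of $\partial_\epsilon\eta^\epsilon$. So $\eta^\phi$ and $\eta^\chi$ are affine, and (28) holds again.

The $d\phi^2$ component gives $(A'\eta^\phi)'=A'\,\partial_\chi\eta^\chi$. It follows that $\eta^\epsilon=A'\eta^\phi-\eta^\chi=\epsilon\,\partial_\chi\eta^\chi+\text{const}$.

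In both cases, $X$ is an affine generator (6) plus $\alpha_3a^2(a\partial_a+3N\partial_N)$. The $a^5$ term in the variation of the potential gives $\alpha_3V=0$, while (28) gives $\alpha_3\mu=0$. By (4) and (5), $V\equiv0$ only for degenerate models with $B=h_1=0$. Hence exactly one GB family has a non-affine symmetry:

$$\text{H4:}\qquad h=\mathcal G,\qquad f=A(\phi)\,\mathcal G,\qquad\mu=0,\qquad X=a^2(a\partial_a+3N\partial_N),\tag{29}$$

with $A$ arbitrary. This generator translates $a^{-2}$.

We now determine the solvable models. A regular model with three symmetries has $h=\mathcal G$ by (P1), and its algebra is non-abelian by (P2). So no regular model is solvable by symmetries.

In H4 the hidden generator commutes with $X_\epsilon$. Any other degenerate model needs $h_1=0$, because otherwise $s=0$ and (P1) leaves at most one symmetry. By (P2), a commuting pair then spans $X_\epsilon$ and a second generator, and these commute exactly when $m=4s$.

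- If $s=0$, Eq. (9) gives $f_\phi\in\mathcal T$, so $f=c\phi\mathcal G+\Lambda$.
- If $s=1$, then $\mu=0$. After a shift of $\phi$, Eq. (9) gives $\phi A'=\text{const}$ and $\phi B'=2B$.

There are thus exactly three solvable GB families. Below we set $N=1$ and $b=\dot a$. In all of them, the charge of $X_\epsilon$ gives

$$\Pi\equiv a^3\dot\phi=J_1+8b^3 .$$

**S3:** $h=\mathcal G$, $f=A(\phi)\mathcal G$, $\mu=0$. The hidden charge is $J_2=a^3b^2\dot\chi$. The constraint $24b^3\dot\chi+a^3\dot\phi\dot\epsilon=0$ becomes

$$A'(\phi)\,b^2\,(J_1+8b^3)^2=J_2\,(J_1-16b^3).\tag{30}$$

This algebraic equation determines $b(\phi)$. For every $A$, the general solution is then

$$\frac1{a^2}=-2\int\frac{b}{\Pi}\,d\phi,\qquad\chi=J_2\int\frac{d\phi}{b^2\Pi},\qquad t=\int\frac{a^3}{\Pi}\,d\phi.\tag{31}$$

For $J_1=0$, Eq. (30) reduces to $A'(\phi)\dot a^5=\text{const}$. With a suitable constant in the first integral, $A=|\phi|^k$ gives $a\propto t^{(2k+3)/5}$ for $k>-3/2$, $k\neq0$. Likewise, $A=e^{-k\phi}$ with $k>0$ gives de Sitter space with $H^2=5/(8k)$.

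**S4:** $h=\mathcal G$, $f=c_1\mathcal G\ln|\phi|+c\,\phi^2$, $\mu=0$. The second generator is $a\partial_a-2\phi\partial_\phi+N\partial_N$, at fixed $\chi$. With $Y=a^2\phi$, its charge and the constraint read

$$J_2=4c_1\Pi-2a\dot\chi\,(12b^2+Y),\qquad a\dot\chi\,(J_1-16b^3)=c_1\frac{\Pi^2}{Y}+cY^2.\tag{32}$$

These algebraic equations determine $b$ and $a\dot\chi$ as functions of $Y$. Since $a\dot Y=2bY+\Pi$, the general solution is

$$\ln a=\int\frac{b\,dY}{2bY+\Pi},\qquad\chi=\int\frac{a\dot\chi\,dY}{2bY+\Pi},\qquad t=\int\frac{a\,dY}{2bY+\Pi}.\tag{33}$$

Ref. [8] reports that its second and fourth GB classes have no cosmological solutions. Their members with $n=1$, namely $f\propto\phi^2$ and $f\propto\mathcal G\phi^k$, belong to S4 and S3 and are in fact completely solvable.

### A. General Relativity with a non-local Gauss–Bonnet term

For $\mu\ne0$, Eq. (28) shows that the algebra consists exactly of the affine symmetries of the $\mu=0$ model that have $m=2s$. The selected actions are A1, A3, and A4 with $n=1/2$.

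For example, $f=\mathcal G^n\phi^k$ with $h=\mathcal G^z$ has the required scaling weight when $z=\frac12+\frac{1-2n}{2k}$. The term $\frac12$ is missing from the corresponding entry of [8].

The third solvable GB family is the only one compatible with $\mu\ne0$.

**S5:** $h=\mathcal G$, $f=c\phi\mathcal G+\Lambda$, with $\mu$ arbitrary. The charges give $\dot\phi=8H^3+J_1/a^3$ and $\dot\epsilon=-8cH^3+J_2/a^3$. The constraint becomes

$$320cH^6+\frac{16(cJ_1-J_2)}{a^3}H^3-\mu H^2+\frac{J_1J_2}{a^6}+\Lambda=0,\tag{34}$$

and $t=\int da/(aH)$. In the one-field localization, this reduction is due to Capozziello, Elizalde, Nojiri and Odintsov [4]. Our classification shows that no other model of this type with an Einstein–Hilbert term is solvable by symmetries.

## V. Discussion and Conclusions

We have obtained necessary and sufficient conditions on $f$ and $h$ for the existence of a Noether point symmetry, in all three theories considered in [8]. The actions found in [8,9] have affine generators. The generators of H1–H4 change the lapse by a field-dependent factor, so a search in cosmic time cannot detect them.

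The existence of one symmetry is a weak selection criterion, since every class in (10) contains an arbitrary function. Hidden symmetry and solvability are much more restrictive. For instance, the Maggiore–Mancarella model has exactly one symmetry, and so has the vacuum Deser–Woodard model unless $A'$ is exponential or constant.

Some hidden symmetries survive in the presence of matter. A fluid with equation-of-state parameter $w_m$ adds a term proportional to $Na^{-3w_m}$, which is invariant when $\omega=3w_m\eta^a/a$. The symmetry of H2 is therefore compatible with radiation, and those of H1 and H4 with stiff matter. Actions of the form $h(R)\Box^{-1}h(R)$ are studied as dark energy models [4,13], and Eq. (22) singles out the exponents $6/5$ and $3/2$ for such terms.

Our results concern the two-field localized theory, in which the homogeneous part of $\Box^{-1}$ is free. They do not address perturbative stability. They also leave open the existence of velocity-dependent symmetries, which could make further models integrable.

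## Appendix A: The Noether Symmetry Approach with the Lapse

Following Christodoulakis, Dimakis and Terzis [12], we keep $N$ as a variable and leave aside time reparametrizations, which every model possesses. The vector $X=\eta^i(q)\partial_i+\omega(q)N\partial_N$ is a Noether symmetry if its first prolongation satisfies $X^{[1]}\mathcal L=dg(q)/dt$.

The terms of (3) are proportional to $N^{-3}$, $N^{-1}$ and $N$, whereas $dg/dt$ does not contain $N$. Hence $g$ is constant and each term is separately invariant. A redefinition of the lapse by a function of $q$ changes $\omega$ but not $\eta$, so the classification is independent of the time gauge.

Let $J=\eta^i\partial\mathcal L/\partial\dot q^i$ and $E=\dot q^i\partial\mathcal L/\partial\dot q^i-\mathcal L$, and let $\mathcal E_i$ be the Euler–Lagrange expressions. Since $E=-N\partial_N\mathcal L$, every curve with $N=1$ satisfies

$$\dot J=\omega E-\eta^i\mathcal E_i,\qquad\dot E=-\dot q^i\mathcal E_i .$$

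So $J$ is conserved on solutions, which obey $E=0$.

Conversely, let $\dim\mathcal Q=3$, and consider a curve with $E=0$ and two constant charges. Then $\mathcal E$ annihilates $\eta_1$, $\eta_2$ and $\dot q$. The curve therefore solves all the field equations wherever these three vectors are independent. This justifies the quadratures S2–S5, which give all solutions transverse to the orbits of the two symmetries.

## Appendix B: Noether Symmetries in Cosmic Time

Ref. [8] sets $N=1$ and allows $X=\xi(t,q)\partial_t+\eta^i(t,q)\partial_i$, with $X^{[1]}\mathcal L+\dot\xi\mathcal L=\dot g(t,q)$. We classify these symmetries as well, using their known relation to homotheties [14].

Write $\mathcal L=\mathcal L_4+\mathcal L_2+\mathcal L_0$ according to the degree in the velocities. The terms of highest degree give $\xi=\xi(t)$. At each $t$, the terms of degree four and two reproduce the kinetic conditions solved above, with $\omega=\dot\xi$. With $\eta_t=\partial_t\eta$, the other terms give

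$$\eta_t^i\frac{\partial\mathcal L_4}{\partial\dot q^i}=0,\qquad\eta^i_t\frac{\partial\mathcal L_2}{\partial\dot q^i}=\dot q^i\partial_ig,\qquad\eta\mathcal L_0+\dot\xi\mathcal L_0=\partial_tg.\tag{B1}$$

Suppose first that $\eta_t=0$. Then $\dot\xi=s$ is constant and $g=g(t)$. The left side of the last equation contains only positive powers of $a$, possibly multiplied by logarithms, so both sides vanish. We obtain a symmetry in the sense of Appendix A, with constant $\omega$.

For the hidden generators of H1–H4, $\omega$ is proportional to $a\ell$, $c\phi+\epsilon$, $(\kappa+4)\sigma-(3\kappa+6)u+6y$ and $a^2$, respectively. None of these is constant, so the symmetry is affine. Conversely, every affine symmetry gives a cosmic-time symmetry with $\xi=st$.

It remains to decide when $\eta_t\ne0$.

*GB models.* The first equation in (B1) gives $\eta^a_t=\eta^\chi_t=0$. The second gives $\partial_ag=0$ and $-a^3(\eta^\phi_t\dot\epsilon+\eta^\epsilon_t\dot\phi)=\dot q^i\partial_ig$. As $\eta^\phi$ and $\eta^\epsilon$ do not depend on $a$, we conclude that $\eta_t=0$.

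For curvature models, $\eta_t$ must be a homothety of $a^3\Gamma$ whose dual one-form is closed. We apply this to the three cases of Sec. III.

*Regular models.* A homothety has $\eta_v=0$, $c_3=0$ in $\eta_w$, and $P''=Q''=0$. The dual of $\eta_w$ is $a^3(w\,d\ell-\ell\,dw)$, which is closed only for constant $\ell$. For $\eta_0$, closedness first gives $P=Q=0$. What remains is proportional to $\nu a^3(v\,dw-w\,dv)$, so $\nu=0$.

Thus $\eta_t=j(t)\partial_v$, $\ddot\xi=0$ and $g=3ja^2+g_0(t)$. The time derivative of the last equation in (B1) gives $-jR=3\ddot j$. Since $R$ is not constant on $\mathcal Q$, we have $j=0$.

*Degenerate models with $A'\ne0$.* Here $\eta_t=\psi\partial_\sigma+\zeta$ has constant components at each $t$. Closedness of its dual in the metric $e^{3\sigma-x}(-d\sigma^2+\gamma)$ requires $3\zeta^u=3(T-1)\zeta^y=\psi$. As $T$ is not constant, $\eta_t=0$.

*Degenerate models with $A'=0$.* The metric is proportional to $e^{\mathbf k_0\cdot\mathbf x}d\mathbf x^2$, with $\mathbf k_0=(3,-1,-1)$ non-null. By (21), a homothety has the form $\mathbf c+M\mathbf x$. Closedness requires $M\mathbf x$ to be parallel to the dual of $\mathbf k_0$, so $M=0$. It then requires the same of $\mathbf c$. Hence

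$$\eta_t=j(t)\,(a\partial_a-2\partial_\phi),\qquad\ddot\xi=3j,\qquad g=4ja^3\chi+g_0(t).$$

The time derivative of the last equation in (B1) gives $j(6\tilde B-2\tilde B'+6h_1\chi)=4\ddot j\chi$. So $j\ne0$ forces $\tilde B=ce^{3\phi}$.

In that case write $\eta=\bar\eta+\frac13\dot\xi(a\partial_a-2\partial_\phi)$. The vector $\bar\eta$ is a time-independent Killing vector, and by (21) it preserves $a^3\chi$. The last equation in (B1) becomes

$$c\,\bar\eta(a^3e^{3\phi})=\left(\tfrac43\dddot\xi-2h_1\dot\xi\right)a^3\chi+\dot g_0 .$$

Its three terms carry different exponentials of $\mathbf x$, so they vanish separately. Then $\bar\eta$ is an affine symmetry, and the only exceptional family is

$$\text{H5:}\qquad h=R+h_1,\qquad f=ce^{3\phi},\qquad X=\xi\partial_t+\tfrac13\dot\xi\,(a\partial_a-2\partial_\phi),\qquad2\dddot\xi=3h_1\dot\xi.\tag{B2}$$

These generators form the $\mathfrak{sl}(2,\mathbb R)$ algebra of conformal mechanics [15]. In every other model, the cosmic-time symmetries are spanned by $\partial_t$ and the affine ones.
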